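\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\J}{{\cal J}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Non-selfadjoint perturbations with vanishing averages in 2
dimensions: a short proof of the eigenvalue asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hitrik and Sj\"ostrand determined, to all orders in $h$, the individual
eigenvalues of small non-selfadjoint perturbations of semiclassical
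operators in dimension 2 with periodic classical flow, when the leading
perturbation has vanishing flow average. We give a shorter proof of their
theorem, in the full range $h^{1/2}\ll\eps=\Oh(h^\delta)$, or
$h\ll\eps=\Oh(h^\delta)$ when the subprincipal symbol vanishes. The proof
works in $L^2$, without FBI transforms, complex Fourier integral operator
calculus, Birkhoff normal forms or Grushin problems.
\end{abstract}

\section{Introduction}

For analytic non-selfadjoint operators in dimension 2, individual
eigenvalues can often be located by a Bohr--Sommerfeld rule, as was
discovered by Melin and Sj\"ostrand \cite{MeSj}. Small perturbations of a
selfadjoint operator with periodic classical flow were then studied in
\cite{HiSj1}, \cite{Sj2} when the flow average of the perturbation is
non-trivial, and in \cite{HiSj2} when it vanishes. The purpose of this paper
is to give a simpler proof of the main result in the latter case,
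\cite[Theorem 3.1]{HiSj2}, which is Theorem \ref{main} below. The
complementary situation of \cite[section 4]{HiSj2}, where the second
averaged correction is real, is not considered here.

The proof in \cite{HiSj2} rests on the machinery of \cite{HiSj1}. One deforms
phase space into the complex domain, attaches a Hilbert space to the
deformation by an FBI transform, reaches a quantum Birkhoff normal form by
several conjugations with Fourier integral operators with complex phase, and
solves a global Grushin problem. We replace this by two observations.

First, the Egorov theorem for a small complex, globally analytic Hamiltonian
follows from the real Egorov theorem by analytic continuation, given one
bound on an operator norm. Second, if eigenvalues are treated one at a time,
then the conjugation has to be correct only to second order along one energy
surface and one family of tori, and this leaves enough freedom to choose a
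globally analytic Hamiltonian. After the conjugation there is a quasimode on
a real torus. Its existence makes the operator a relatively small
perturbation of a first order operator with constant coefficients, and
Fourier series finish the proof.

Besides the $C^\infty$ semiclassical calculus \cite{Zw} and the quantization
of real action-angle variables, we use two classical facts from complex
analysis: the two constants theorem and Cartan's Theorem B. Several ideas
are borrowed. The averaging method comes from \cite{We}, \cite{CdV1} and, for
non-selfadjoint operators, from \cite{Sj1}, \cite{HiSj1}. The second averaged
correction, the small parameter $\mu$ below and the use of flow invariant
cutoffs come from \cite{HiSj1}, \cite{HiSj2}. Complex invariant tori are the
basis of \cite{MeSj}, \cite{Sj2}; for dimension 1, see \cite{Ro} and the
complex Lagrangian states of \cite{DLF}. Conjugations built from globally
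analytic symbols on $\R^{2n}$ are used in \cite{AR}, following \cite{AsLe}.
Our commutator norms are in the spirit of Nelson \cite{Ne} and Beals
\cite{Be}, and the quantization (\ref{gA}) is the Weyl functional calculus of
\cite{An}.

We now state the assumptions, which are those of \cite{HiSj2}. Let $M$ be
$\R^2$ or a compact analytic surface with an analytic Riemannian metric.

When $M=\R^2$, $P_\eps$ is the Weyl quantization of a symbol
$\sim\sum h^jp_{j,\eps}$. The symbol is smooth in $\eps$, and the expansion
holds, in the space of holomorphic functions in a tube around $\R^4$ that are
$\Oh(m(\Re(x,\xi)))$. Here $m\ge1$ is an order function, and
$|p_{0,\eps}|\ge m/C$ outside a compact set.

When $M$ is compact, $P_\eps$ is a semiclassical differential operator of
order $m$. Its coefficients are smooth in $\eps$ and have expansions in powers
of $h$, in the space of bounded holomorphic functions on complexified charts,
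and $|p_{0,\eps}|\ge\av{\xi}^m/C$ for large $|\xi|$. We identify functions with
half-densities, so that Weyl symbols $p_{0,\eps}+hp_{1,\eps}+\dots$ are
invariantly defined modulo $\Oh(h^2)$.

In both cases the domain is the semiclassical Sobolev space $H(m)$, and $P_0$
is assumed to be formally selfadjoint. For small $h$ and $\eps$, $P_0$ is then
selfadjoint and $P_\eps-z$ is Fredholm of index $0$ for $z$ near $0$. Write
\[
p_{0,\eps}=p+i\eps q+\eps^2r+\Oh(\eps^3),\qquad \Sigma=p^{-1}(0)\cap T^*M,
\qquad \{f,g\}=H_fg .
\]
Assume that, for real $E$ near $0$, the $H_p$-flow on $p^{-1}(E)$ has a period
$T(E)>0$ which is analytic in $E$. Let $\av{f}$ be the average of $f$ over a
period. If $f$ is analytic near $\Sigma$, then
$T^{-1}\int_0^Tt\,f\circ\exp(tH_p)\,dt$ is an analytic solution of
$H_pG=f-\av{f}$. We assume that $\av{q}\equiv0$, and define $G_0$, $s$, $G_1$
near $\Sigma$ by
\begin{equation}\label{defs}
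H_pG_0=q,\qquad s=r-\tfrac12\{G_0,q\},\qquad H_pG_1=\av{s}-s .
\end{equation}
Thus $\av{s}$ is the function in \cite[section 2]{HiSj2}. Assume that
$\Re\av{s}$ is an analytic function of $p$ and $\Im\av{s}$. Let $F_0\in\R$ be
such that
\[
\Lambda:\quad p=0,\quad \Im\av{s}=F_0
\]
is connected, that $dp$ and $d\Im\av{s}$ are independent along $\Lambda$, and
that $T(0)$ is the minimal period of the trajectories in $\Lambda$.

Then $\Lambda$ is a Lagrangian torus. Take fundamental cycles
$\gamma_1,\gamma_2$, with $\gamma_1$ a closed trajectory, and let $S\in\R^2$,
$\alpha\in\Z^2$ be their actions and Maslov indices. The corresponding
action-angle variables give a real analytic canonical transformation $\kappa$
from a neighborhood of $\xi=0$ in $T^*\T^2$ to a neighborhood of $\Lambda$.
In these variables,
\begin{equation}\label{aa}
p=p(\xi_1),\quad \av{s}=\av{s}(\xi),\qquad p'(0)\ne0,\quad
\partial_{\xi_2}\Im\av{s}(0)\neq0 .
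\end{equation}

Let $\nu=2$ in general. If the subprincipal symbol $p_{1,0}$ of $P_0$ vanishes,
we may also take $\nu=1$. Put
\[
\mu=h/\eps^\nu,\qquad \eta=\eps+\mu,\qquad
\xi^k=h\Big(k-\frac\alpha4\Big)-\frac S{2\pi},\quad k\in\Z^2 .
\]
We assume that $0<\eps=\Oh(h^\delta)$ for some $\delta>0$, and that $\mu$ is
below a sufficiently small constant; $\mu$ need not tend to $0$. For both
values of $\nu$,
\begin{equation}\label{sizes}
h\le\mu\eps,\qquad h^2\le\mu\eps^2,\qquad hp_{1,\eps}=\Oh(\mu\eps^2),\qquad
\Oh(\eps^\infty)=\Oh(h^\infty).
\end{equation}
We shall show that the eigenvalues of $P_\eps$ in the rectangle
\begin{equation}\label{rect}
|\Re z|<1/C,\qquad |\Im z-\eps^2F_0|<\eps^2/C
\end{equation}
are, modulo $\Oh(h^\infty)$, the values at the points $\xi^k$ of a holomorphic
function $p(\xi_1)+\eps^2(\av{s}(\xi)+\Oh(\eta))$.

The paper is organized as follows.

\noindent Section 2 contains the complex Egorov theorem and an extension lemma.

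\noindent In section 3 we average and compute the formal eigenvalues.

\noindent In section 4 we remove the complex phase from the formal
eigenfunction.

\noindent In section 5 we estimate the resolvent and obtain the theorem.

\section{Conjugation by analytic weights}

A formal symbol $\sum h^jb_j$ will be called \emph{holomorphic} if, in analytic
charts, the $b_j$ are holomorphic in a complex neighborhood independent of
$j$. No growth condition in $j$ is imposed.

We first choose operators $X_j$, which will serve to differentiate, and
selfadjoint operators $A=(A_1,\dots,A_N)$, which will serve as coordinates.
When $M=\R^2$, take $X=(x,hD_x)$ and $A=cX$. When $M$ is compact, take an
analytic embedding $(f_1,\dots,f_l):M\to\R^l$, for instance by eigenfunctions
of the Laplacian. Let $Y_j$ be the first order operator with Weyl symbol
$\xi(\nabla f_j)$, and put
\[
X=(f_j,\ Y_j)_{j\le l},\qquad R=\Big(1+\sum Y_j^2\Big)^{-1},\qquad
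A=c\,\big((f_j,\ RY_jR)_{j\le l},\ R\big).
\]
In both cases $A$ has Weyl symbol $\iota+\Oh(h^2)$, where
$\iota:T^*M\to\R^N$ is an analytic embedding. We fix $c>0$ so small that
$\iota$ embeds a neighborhood of $\Sigma$ in $\T^N=(\R/2\pi\Z)^N$. On $L^2$ and
on $H(m)$,
\begin{equation}\label{group}
\|e^{in\cdot A}\|\le Ce^{Ch|n|},\qquad n\in\R^N .
\end{equation}
Indeed, on $\R^2$ this operator is a phase space translation by $\Oh(h|n|)$,
and in the compact case $R^{-m/2}A_jR^{m/2}=A_j+\Oh(h)$ on $L^2$.

For $g$ holomorphic in a complex neighborhood of $\T^N$, set
\begin{equation}\label{gA}
g(A)=\sum_{n\in\Z^N}\widehat g(n)\,e^{in\cdot A}.
\end{equation}
This operator is selfadjoint if $g$ is real on $\T^N$. Modulo $\Oh(h^\infty)$,
it is a pseudodifferential operator whose Weyl symbol is
$g\circ\iota+\Oh(h^2)$ and is holomorphic near $\Sigma$. On $\R^2$ the symbol
is exactly $g\circ\iota$. In the compact case, solving
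$\partial_tU=i(n\cdot A)U$ in the symbolic calculus gives $e^{in\cdot A}$ the
symbol $e^{in\cdot\iota}(1+h^2c_2+h^3c_3+\dots)$, with $c_j$ polynomial in $n$.
By Duhamel's formula and (\ref{group}), the remainders are
$\Oh(h^J\av{n}^{C_J}e^{Ch|n|})$, so the expansion can be summed against the
exponentially decaying $\widehat g(n)$.

Let $g_t$, $0\le t\le3$, be piecewise continuous in $t$, and holomorphic and
$\Oh(\eta)$ in a fixed complex neighborhood of $\T^N$. Define
\[
\partial_tW_t=\frac ihW_t\,g_t(A),\quad W_0=1,\qquad Q_t=W_t^{-1}P_\eps W_t .
\]
For each $h$, $W_t$ is bounded and invertible on $L^2$ and on $H(m)$, so $Q_t$
is similar to $P_\eps$. We have
\begin{equation}\label{heis}
\partial_tQ_t=\frac ih[Q_t,g_t(A)],\qquad Q_0=P_\eps .
\end{equation}
On the level of formal symbols, (\ref{heis}) is a sequence of transport
equations along the complex flow $\kappa_t$ of $H_{g_t\circ\iota}$. This flow
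is $\Oh(\eta)$-close to the identity. Hence, for small $\eta$, there is a unique
holomorphic formal solution $b_t$ in a fixed complex neighborhood of $\Sigma$.
In the Weyl calculus,
\begin{equation}\label{two}
b_t=(p_{0,\eps}+hp_{1,\eps})\circ\kappa_t^{-1}+\Oh(h^2).
\end{equation}

\begin{prop}\label{egorov}
If $\eta$ is small enough, then $Q_t-P_\eps=\Oh(\eta):H(m)\to L^2$. If $\chi$ is
a pseudodifferential cutoff to a small fixed neighborhood of $\Sigma$, then
$\chi Q_t$ and $Q_t\chi$ are the pseudodifferential operators with symbols
$\chi\#b_t$ and $b_t\#\chi$, modulo $\Oh(h^\infty):H(m)\to L^2$.
\end{prop}

\begin{proof}
For an operator $B$ between two Sobolev spaces, put $\D_jB=h^{-1}[X_j,B]$ and
\[
\|B\|_\sigma=\sum_{k\ge0}\frac{\sigma^k}{k!}
\max_{j_1,\dots,j_k}\|\D_{j_1}\cdots\D_{j_k}B\| .
\]
Then $\|\D_jB\|_\sigma\le\partial_\sigma\|B\|_\sigma$, and Leibniz' rule gives
$\|BB'\|_\sigma\le\|B\|_\sigma\|B'\|_\sigma$. Below, $\sigma\le\sigma_0$, where
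$\sigma_0>0$ is small and fixed.

By Cauchy's inequalities, $\|P_\eps\|_{\sigma}=\Oh(1)$ from $H(m)$ to $L^2$. On
$\R^2$ this is because $\D_j$ differentiates the symbol. In the compact case,
$\D_j$ preserves the order of a semiclassical differential operator and
differentiates its coefficients at most once. The same bound therefore holds
for $f_j$, $Y_j$ and $R^{-1}$, between the appropriate Sobolev spaces.
Leibniz' rule applied to $RR^{-1}=1$ gives
$\|R\|_\sigma\le\|R\|+C\sigma\|R\|_\sigma$, first for the partial sums. Thus
$\|R\|_\sigma=\Oh(1)$, with a gain of two derivatives. Also,
\[
[R,B]=-\sum_j\big(RY_j[Y_j,B]R+R[Y_j,B]Y_jR\big).
\]
It follows, in both cases and for $B:H(m)\to L^2$, that
\begin{equation}\label{AB}
\|[A_j,B]\|_\sigma\le Ch\,\partial_\sigma\|B\|_\sigma .
\end{equation}
It also follows that the terms with $k\ge1$ in $\|A_j\|_\sigma$ have sum
$\Oh(\sigma)$, on $L^2$ and on $H(m)$. Apply $\D_{j_1}\cdots\D_{j_k}$ to
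$\partial_tU=i(n\cdot A)U$, and use Duhamel's formula, (\ref{group}) and
Gronwall's lemma. This gives $\|e^{in\cdot A}\|_\sigma\le Ce^{C(h+\sigma)|n|}$.
Now
\[
[e^{in\cdot A},B]=i\int_0^1e^{itn\cdot A}[n\cdot A,B]e^{i(1-t)n\cdot A}\,dt,
\qquad |\widehat g_t(n)|\le C\eta e^{-|n|/C}.
\]
Together with (\ref{AB}) and the convexity of $\sigma\mapsto\|B\|_\sigma$, this
yields
\[
\|h^{-1}[B,g_t(A)]\|_{\sigma'}\le\frac{C\eta}{\sigma-\sigma'}\|B\|_\sigma,
\qquad 0\le\sigma'<\sigma\le\sigma_0 .
\]
Expand the solution of (\ref{heis}) in its Dyson series. In the $k$-th term,
use the last estimate $k$ times with $\sigma-\sigma'=\sigma_0/k$. The norm of
that term is at most $C(C\eta k/\sigma_0)^k3^k/k!\le C(C'\eta)^k$. This proves
the first assertion.

For the second, write $g_t=g_t'+ig_t''$, with $g'_t,g''_t$ holomorphic, and real
on $\T^N$. Replace $g_t$ by $g_t'+\zeta g_t''$, $|\zeta|\le2$. Let $F(\zeta)$ be
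the difference between $\chi Q_t$ and the quantization of the first $J$ terms
of $\chi\#b_t$. It is a holomorphic function of $\zeta$ with values in
${\cal L}(H(m),L^2)$, and it is $\Oh_J(1)$ by the first assertion. For real
$\zeta$, $W_t$ is unitary, and the ordinary Egorov theorem
\cite[Chapter 11]{Zw} gives $F(\zeta)=\Oh_J(h^J)$.

The function $\log\|F\|$ is subharmonic in the upper half of the disc
$|\zeta|<2$. Hence (this is the two constants theorem)
$F(i)=\Oh_J(h^{\theta J})$, where $\theta>0$ is the harmonic measure of
$[-2,2]$ seen from $i$. Since $J$ is arbitrary, the claim for $\chi Q_t$
follows. The proof for $Q_t\chi$ is the same.
\end{proof}

The Hamiltonians we need are only defined locally. The next lemma provides
global substitutes. It involves a parameter $\omega\in\C^4$, and a time $t$
close to a compact interval $I$.

\begin{lemma}\label{ext}
Let $\Gamma$ be a closed complex submanifold of a complex neighborhood of
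$\Sigma\times\{0\}\times I$, in the variables $(\rho,\omega,t)$. Assume that
$\rho\in\Sigma$ at all points of $\Gamma$ where $\rho$ is real and $\omega=0$.
If $f$ is holomorphic near $\Gamma$, then there is a function $g$, holomorphic
near $K=\T^N\times\{0\}\times I$, such that $g\circ\iota-f$ vanishes to second
order on $\Gamma$, near $\Sigma\times\{0\}\times I$.
\end{lemma}

\begin{proof}
Let $U$ be a small complex neighborhood of $\Sigma$ whose closure is embedded
by $\iota$ in the complexification of $\T^N$, only real points having real
images. Identify $U$ with its image. By assumption, the part of $\Gamma$ over
$\partial U$ does not meet $K$. The part over $U$ is therefore closed in every
sufficiently small neighborhood $\Omega$ of $K$. We take $\Omega$ to be a
product of annuli and convex sets, so that it is Stein.

The germs whose restrictions to $\{\rho\in U\}$ vanish to second order on
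$\Gamma$ form a coherent ideal sheaf ${\cal I}$ on $\Omega$, equal to $\Oh$ off
$\Gamma$. The function $f$ defines a section of $\Oh/{\cal I}$. Theorem B
\cite[Chapter 7]{Ho} states that coherent sheaves on Stein manifolds have no
higher cohomology. So $H^1(\Omega,{\cal I})=0$, and the section lifts to
$g\in\Oh(\Omega)$.
\end{proof}

We call $g$ an \emph{extension of $f$ from $\Gamma$}. From now on
$\omega=(\xi^0,\eps,\mu)$, where $\xi^0\in\C^2$, and we write $E=p(\xi^0_1)$.
Eventually $\xi^0$ will be one of the points $\xi^k$.

\section{Averaging and formal eigenvalues}

Let $L^2_S$ be the space of Floquet periodic functions with orthonormal basis
$e_k=(2\pi)^{-1}e^{ix\cdot\xi^k/h}$. We use the standard quantization of the
real map $\kappa$; see \cite{CdV2} and \cite[section 2]{HiSj1}. It is a Fourier
integral operator $V:L^2_S\to L^2(M)$, with a microlocal inverse $V^{-1}$ near
$\Lambda$, both uniformly bounded. If $B$ has Weyl symbol $b$, then $V^{-1}BV$
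has Weyl symbol $b\circ\kappa+\Oh(h^2)$.

We can arrange that this conjugation preserves holomorphic formal symbols.
Recall that $V$ is patched from local operators $V_j$, unitary to leading order,
whose principal symbols have constant argument. Take their phases and
amplitudes analytic. By stationary phase, each $V_j$ preserves holomorphic
symbols, and $V_i^{-1}V_j=c_{ij}(1+hb_{ij})$, with holomorphic symbols $b_{ij}$
and with constants $c_{ij}$ which account for the Floquet condition. The lowest
order terms of the $b_{ij}$ form an additive cocycle on a fixed Stein
neighborhood of the torus. By Theorem B, they are removed by multiplying the
$V_j$ by holomorphic symbols $1+\Oh(h)$. Repeating this at each order gives the
required $V$.

For $0\le t\le1$, we take $g_t=-i\eps\widetilde G_0+\eps^2\widetilde G_1$, where
$\widetilde G_j$ is a time independent extension of $G_j$ from $\{p=E\}$. Thus
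$\widetilde G_j\circ\iota-G_j$ is divisible by $(p-E)^2$. For
$g=-i\eps G_0+\eps^2G_1$, (\ref{defs}) gives
\begin{align*}
p_{0,\eps}\circ\exp(-H_g)&=p+i\eps(q-H_pG_0)
+\eps^2\big(r-\tfrac12\{G_0,q\}+H_pG_1\big)+\Oh(\eps^3)\\
&=p+\eps^2\av{s}+\Oh(\eps^3).
\end{align*}
Since $H_p(p-E)=0$, we get for the extension
\begin{equation}\label{avg}
p_{0,\eps}\circ\kappa_1^{-1}=p+\eps^2\av{s}+\eps(p-E)^2f_2+\eps^2(p-E)f_1
+\eps^3f_0,
\end{equation}
where the $f_j$ are holomorphic in $(\rho,\xi^0)$ and smooth in $\eps$.

Transfer $b_1$ to $T^*\T^2$ by means of $V$, pass to the left quantization,
substitute $h=\mu\eps^\nu$ and expand in $\eps$. By (\ref{two}), (\ref{avg}) and
(\ref{sizes}), the result is
\begin{equation}\label{torus}
b_1=p(\xi_1)+\eps(\xi_1-\xi_1^0)^2\beta(x,\xi)
+\eps^2\sum_{j\ge0}\eps^js_j(x,\xi).
\end{equation}
Here $\beta$ and all the $s_j$ are holomorphic in $(x,\xi,\xi^0,\mu)$ in a fixed
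domain, and $s_0=\av{s}(\xi)$ when $\mu=0$ and $\xi_1=\xi_1^0$.

Let $\Phi$ be holomorphic near $\T^2$, with a small periodic gradient, and let
$a$ be holomorphic, periodic and bounded. A holomorphic left symbol $b$ acts
formally on $u=e^{i\Phi/h}a$ by
\begin{equation}\label{act}
b(x,hD)u\sim\sum_{\gamma}\frac1{\gamma!}\,\partial_\xi^\gamma b(x,\Phi'(x))\,
\big[(hD_y-\Phi'(x))^\gamma u(y)\big]_{y=x}.
\end{equation}
The general term is $e^{i\Phi/h}\Oh(h^{|\gamma|/2})$, so the sum is defined
modulo $e^{i\Phi/h}\Oh(h^\infty)$. The formula is exact for differential
operators, and to any given order it involves only a finite jet of $b$. Hence
it respects the composition of symbols, and it allows us to move a term
$\Oh(h)$ from the phase to the amplitude. For $\Phi=x\cdot\xi^k$ it is the usual
action on $L^2_S$.

We now solve $(b_1(x,hD)-\lambda)e^{i\Phi/h}=0$ in formal power series in
$\eps$, with
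\[
\Phi=x\cdot\xi^0+\varphi(x_2)+\eps^2\psi(x),\qquad
\lambda=E+\eps^2\sum\eps^j\lambda_j ,
\]
where $\varphi=\sum\eps^j\varphi_j$ and $\psi=\sum\eps^j\psi_j$ are periodic.
Notice that $\partial_{x_1}\Phi-\xi_1^0=\eps^2\partial_{x_1}\psi$. So the second
term of (\ref{torus}) contributes only at order $\eps^3$ and beyond. The
coefficient of $\eps^2$ gives
\begin{equation}\label{eik}
p'(\xi_1^0)\,\partial_{x_1}\psi_0+s_0(x,\xi_1^0,\xi_2^0+\varphi_0')=\lambda_0 .
\end{equation}
The coefficient of $\eps^{j+2}$, $j\ge1$, gives
\begin{equation}\label{lin}
p'(\xi_1^0)\,\partial_{x_1}\psi_j+c(x)\varphi_j'=\lambda_j+F_j(x).
\end{equation}
Here $F_j$ is determined by the earlier terms, and
$c=\partial_{\xi_2}s_0(x,\xi_1^0,\xi_2^0+\varphi_0')$.

Denote averages in $x_1$ by a bar. The average of (\ref{eik}) reads
$\overline s_0(x_2,\xi_1^0,\xi_2^0+\varphi_0')=\lambda_0$, where
$\overline s_0=\av{s}+\Oh(\mu)$. By (\ref{aa}) and the implicit function theorem,
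this determines $\xi_2^0+\varphi_0'$ as a function of $x_2$ and $\lambda_0$. By
the same theorem, there is a unique $\lambda_0$ close to $\av{s}(\xi^0)$ for
which $\varphi_0'$ has mean zero. We then obtain $\psi_0$ by integrating in
$x_1$.

Similarly, the average of (\ref{lin}) gives
$\varphi_j'=(\lambda_j+\overline F_j)/\overline c$. As $\overline c$ is close to
a non-zero constant, exactly one value of $\lambda_j$ makes the mean of
$\varphi_j'$ vanish, and $\psi_j$ is again found by integration. We normalize
all primitives to have mean zero. All the terms are holomorphic in
$(x,\xi^0,\mu)$ in one fixed domain, and
\[
\varphi_0=\psi_0=0,\quad\lambda_0=\av{s}(\xi^0)\qquad\text{when }\mu=0 .
\]

Let $r_0(\xi^0,\eps,\mu)$ be a Borel sum of $\sum\eps^j\lambda_j$, holomorphic in
$(\xi^0,\mu)$ and smooth in $\eps$, and put
\begin{equation}\label{Phat}
\widehat P(\xi)=p(\xi_1)+\eps^2r_0(\xi,\eps,\mu),\qquad
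r_0=\av{s}(\xi)+\Oh(\eps+\mu).
\end{equation}
Take Borel sums of $\varphi$ and $\psi$ as well. Their terms of degree
$>1/\delta$ in $\eps$ add up to $\Oh(h)$, and we move them into the amplitude.
We have proved the following.

\begin{prop}\label{wkb}
There are periodic functions $\varphi(x_2)$, $\psi(x)$, holomorphic in
$(x,\omega)$ and vanishing for $\eps=\mu=0$, and an amplitude $a_1$, with
$a_1^{\pm1}$ holomorphic and uniformly bounded near $\T^2$, such that
\[
(b_1(x,hD)-\widehat P(\xi^0))(e^{i\Phi/h}a_1)=e^{i\Phi/h}\Oh(h^\infty),\qquad
\Phi=x\cdot\xi^0+\varphi+\eps^2\psi .
\]
\end{prop}

\section{Reduction to a real torus}

We use the remaining time $1\le t\le3$ to remove first $\psi$ and then
$\varphi$ from the phase. Put
\[
\Phi_t=x\cdot\xi^0+
\begin{cases}\varphi+(2-t)\eps^2\psi,&1\le t\le2,\\
(3-t)\varphi,&2\le t\le3.\end{cases}
\]
On each of the two intervals, $\Gamma=\{\xi=\partial_x\Phi_t(x)\}$ satisfies the
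hypothesis of Lemma \ref{ext}. Both $\varphi$ and $\psi$ have the form
$\eps f+\mu\widetilde f$. We apply the following linear operations to $f$ and
$\widetilde f$ separately, so that all the resulting functions are $\Oh(\eta)$.

For $1\le t\le2$, let $g_t$ be $\eps^2$ times an extension of $\psi$ from
$\Gamma$.

For $2\le t\le3$, take an extension of $\varphi$ from $\Gamma$, compose it with
$\iota$, and average along the $H_p$-flow near $\Sigma$. Near $\Lambda$ this is
the average in $x_1$. Since $\Gamma$ and $\varphi$ are invariant under
translations in $x_1$, the average still agrees with $\varphi$ to second order
on $\Gamma$. Let $g_t$ be an extension of this average from $\{p=E\}$, which
contains $\Gamma$. Then
\begin{equation}\label{comm}
H_p(g_t\circ\iota)=\Oh(\eta)(p-E)^2,\qquad 2\le t\le3,
\end{equation}
with a holomorphic factor. On both intervals,
\begin{equation}\label{hj}
\partial_t\Phi_t+g_t\circ\iota\circ\kappa\quad
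\text{vanishes to second order on }\xi=\partial_x\Phi_t .
\end{equation}

Let us follow the formal eigenfunction. We look for $u_t=e^{i\Phi_t/h}a_t$ such
that
\begin{equation}\label{schr}
\partial_tu_t=-\frac ih\,V^{-1}g_t(A)V\,u_t
\end{equation}
in the sense of (\ref{act}). By (\ref{hj}), this equation has the form
\[
\partial_ta_t=(c_0+hC_1+h^2C_2+\dots)a_t ,
\]
where $c_0$ is a function and the $C_j$ are differential operators, all with
bounded holomorphic coefficients. It is solved by successive integrations in
$t$. The solution with a given value at $t=1$ is unique modulo $\Oh(h^\infty)$,
and starting from $a_1$ we get $a_t^{\pm1}=\Oh(1)$. By (\ref{heis}),
$(b_t(x,hD)-\widehat P(\xi^0))u_t$ also solves (\ref{schr}). Its amplitude is
$\Oh(h^\infty)$ for $t=1$, hence also for $t=3$, where the phase is
$x\cdot\xi^0$.

Next we follow the symbol. Let $\xi^0$ be real, and let $\J$ be the class of
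symbols near $\Sigma$ of the form
\[
\eps^2f_0+\eps(p-E)f_1+(p-E)^2f_2,\qquad f_j=\Oh(\eta)\text{ in }C^\infty .
\]
By (\ref{sizes}), $\J$ contains $hp_{1,\eps}$ and all symbols that are
$\Oh(h^2)$, and it is stable under Weyl composition with bounded symbols. By
(\ref{avg}), the principal symbol at time $1$ belongs to $p+\eps^2\av{s}+\J$,
with the $f_j$ holomorphic and $\Oh(\eta)$ in a fixed complex neighborhood.

The flow for $1\le t\le2$ changes this symbol by $\Oh(\eta\eps^2)$. The flow for
$2\le t\le3$ changes $\av{s}$ by $\Oh(\eta)$. Along it, $y=p-E$ satisfies
$\dot y=\Oh(\eta)y^2$ by (\ref{comm}), so it changes $p$ by $\Oh(\eta)(p-E)^2$.
The form of the symbol is therefore preserved. Applying Proposition
\ref{egorov} and writing $Q=Q_3$, we arrive at the following result.

\begin{prop}\label{red}
Let $\xi^0=\xi^k$ and $\eta$ be small enough. Then $P_\eps$ is similar to an
operator $Q$, depending on $k$, with the following properties, uniformly in $k$.
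\begin{itemize}
\item[\rm(a)] $Q-P_0=\Oh(\eta):H(m)\to L^2$.
\item[\rm(b)] Microlocally near $\Sigma$, in the sense of Proposition
{\rm\ref{egorov}}, $Q$ is a pseudodifferential operator with Weyl symbol in
$p+\eps^2\av{s}+\J$.
\item[\rm(c)] $(V^{-1}QV-\widehat P(\xi^k))(ae_k)=\Oh(h^\infty)$, where $a$ and
$1/a$ are bounded in $C^\infty(\T^2)$.
\end{itemize}
\end{prop}

\section{Resolvent estimates and spectral asymptotics}

Let $L:\R^2\to\C$ be the differential of $p(\xi_1)+\eps^2\av{s}(\xi)$ at $\xi=0$.
By (\ref{aa}), it is a real linear bijection, and
\begin{equation}\label{L}
|L(y)|\asymp|y_1|+\eps^2|y_2|,\qquad
|L^{-1}z|\le C(|\Re z|+\eps^{-2}|\Im z|).
\end{equation}
Let $\tau>0$ be small, and assume that $\eta\le\tau$. Fix $k$ with
$|\xi^k|\le\tau$, and put $\lambda=\widehat P(\xi^k)$. We study $Q-z$ for $z$ in
the cell
\[
{\cal C}_k=\lambda+hL\big([-\tfrac23,\tfrac23]^2\big).
\]
There $\Re z=E+\Oh(\eps)=\Oh(\tau)$ and $\Im z=\eps^2(F_0+\Oh(\tau))$. The
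constants below do not depend on $\tau$ or $k$. For $u\in H(m)$, write
\[
v=(Q-z)u,\qquad \E=\eps^{-2}\|v\|+\tau\|u\| .
\]

We first localize $u$ to a neighborhood of $\Lambda$. An operator with a
compactly supported Weyl symbol in $\J$ can be written as
\begin{equation}\label{fact}
R_1(P_0-\Re z)+\eps^2R_2,\qquad \|R_1\|+\|R_2\|=\Oh(\eta).
\end{equation}
To see this, replace $E$ by $\Re z$ in the definition of $\J$, which does not
change the class, and note that the symbol of $P_0$ is $p+\Oh(\mu\eps^2)$. The
Weyl product of $\eps f_1+(p-\Re z)f_2$ with this symbol minus $\Re z$ equals
\[
\eps(p-\Re z)f_1+(p-\Re z)^2f_2+\frac h{2i}(p-\Re z)\{f_2,p\}+\Oh(\eta\eps^2).
\]
The third term is removed by changing the first factor by $\Oh(\eta h)$. Errors
that are $\Oh(h^\infty):H(m)\to L^2$ are also of the form (\ref{fact}).

Let $Z=Z_1+iZ_2$, with $Z_j$ selfadjoint, have Weyl symbol $\chi(p)\av{s}$, where
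$\chi$ is a real cutoff equal to $1$ near $0$. Take another such cutoff $\chi_1$,
supported where $\chi=1$. By (b), $(Q-P_0-\eps^2Z)\chi_1(P_0)$ has the form
(\ref{fact}). So does $(Q-P_0-\eps^2Z)(1-\chi_1(P_0))$, by (a), because
$(1-\chi_1(P_0))(P_0-\Re z)^{-1}$ is bounded from $L^2$ to $H(m)$. Hence
\[
Q-z=(1+R_1)(P_0-\Re z)+\eps^2(Z+R_2)-i\Im z .
\]
Inverting $1+R_1$, we obtain
\begin{equation}\label{normal}
\|(P_0-\Re z+\eps^2Z_1)u+i\eps^2(Z_2-F_0)u\|\le C\eps^2\E .
\end{equation}
In particular $\|(P_0-\Re z)u\|\le C(\|v\|+\eps^2\|u\|)$. So $\|P_0u\|\le C\E$,
and any operator of the form (\ref{fact}) maps $u$ to a vector of norm
$\Oh(\eps^2\E)$.

Since $\{p,\av{s}\}=0$, we have $[P_0+\eps^2Z_1,Z_2]=\Oh(h\eps^2)$. Expanding the
square of the norm in (\ref{normal}), and using $h\le\tau^2$, we get
$\|(Z_2-F_0)u\|\le C\E$. The symbols $p$ and $\chi(p)\Im\av{s}-F_0$ vanish
simultaneously only on $\Lambda$. By ellipticity,
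\begin{equation}\label{away}
\|Bu\|\le C_B\E
\end{equation}
for every pseudodifferential operator $B$ of order $0$ whose symbol vanishes
near $\Lambda$.

Let $\Theta$ have a Weyl symbol $\vartheta$ which is a function of the actions,
is equal to $1$ near $\Lambda$, and is supported in $|\xi|<d$. The small number
$d$ will be fixed shortly. Since $\{p,\vartheta\}=0$, the symbol of
$(i/h)[Q,\Theta]$ lies in $\eps^2\{\av{s},\vartheta\}+\J$, and the bracket
vanishes near $\Lambda$. Thus (\ref{fact}) and (\ref{away}) give
\begin{equation}\label{loc}
\|(1-\Theta)u\|\le C_d\E,\qquad \|(Q-z)\Theta u\|\le C\|v\|+C_dh\eps^2\E .
\end{equation}

We now work on the torus. Let $b(x,\xi)$ be the left symbol of
$a^{-1}(V^{-1}QV-\lambda)a$. On the torus $p=p(\xi_1)$, so $\J$ is stable under
$\partial_x$ and $h\partial_\xi$. Also, the symbol of $a^{-1}p(hD_{x_1})a$ does
not depend on $\xi_2$. Therefore (b) gives
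\[
b\in p(\xi_1)-\lambda+h\ell(x,\xi_1)+\eps^2\av{s}(\xi)+\J ,
\]
with $\ell$ bounded in $C^\infty$. Property (c) says precisely that
$b(x,\xi^k)=\Oh(h^\infty)$. Apply Taylor's formula from $\xi^k$ to
$(\xi_1^k,\xi_2)$, along which the elements of $\J$ are $\Oh(\eta\eps^2)$, and
then from $(\xi_1^k,\xi_2)$ to $\xi$. We find that
\begin{equation}\label{key}
b=L(\xi-\xi^k)+c_1(x,\xi)(\xi_1-\xi_1^k)+\eps^2c_2(x,\xi)(\xi_2-\xi_2^k)
+\Oh(h^\infty),
\end{equation}
where $c_1,c_2$ and all their $x$-derivatives are $\Oh(|\xi|+\tau)$. After
cutting the $c_j$ off to $|\xi|\le2d$ and expanding them in Fourier series in
$x$, we get $\|c_j(x,hD)\|\le C(d+\tau)$.

Put
\[
w=a^{-1}V^{-1}\Theta u=\sum_{n\in\Z^2}w_ne_{k+n},\qquad z-\lambda=hL(y),
\quad |y_j|\le\tfrac23 .
\]
The operator $L_z=L(hD-\xi^k)-(z-\lambda)$ multiplies $e_{k+n}$ by $hL(n-y)$.
Since $|n_j|\le3|n_j-y_j|$, (\ref{L}) shows that
\[
\|(hD_{x_1}-\xi_1^k)w\|+\eps^2\|(hD_{x_2}-\xi_2^k)w\|\le C\|L_zw\| .
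\]
We now fix $d$ so small that, for small $\tau$, the terms with $c_1$ and $c_2$ in
(\ref{key}) contribute at most $\frac12\|L_zw\|$ when applied to $w$. Then
(\ref{loc}) gives
\[
|z-\lambda|\,|w_0|+h\eps^2\|w-w_0e_k\|\le C\|L_zw\|
\le C(\|v\|+\tau h\eps^2\|u\|).
\]
By (\ref{loc}) we also have $\|u\|\le C(\|w\|+\E)$. For small $\tau$ we conclude
that
\begin{equation}\label{final}
\|u\|\le C\Big(|w_0|+\frac{\|v\|}{h\eps^2}\Big),\qquad
|z-\lambda|\,|w_0|\le C(\|v\|+\tau h\eps^2\|u\|).
\end{equation}

\begin{prop}\label{cell}
If $\tau$ is small enough, then $P_\eps$ has exactly one eigenvalue in
${\cal C}_k$. It is algebraically simple and equals
$\widehat P(\xi^k)+\Oh(h^\infty)$.
\end{prop}

\begin{proof}
Let $\gamma>0$ be small, so that the disc $|z-\lambda|\le\gamma h\eps^2$ lies in
${\cal C}_k$, and take $\tau\ll\gamma$. For $z\in{\cal C}_k$ outside the open
disc, (\ref{final}) shows that $Q-z$ is injective, hence bijective, and that
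\[
\|(Q-z)^{-1}\|\le\frac C{\gamma h\eps^2},
\]
with $C$ independent of $\gamma$. Let $\Pi$ be the spectral projection of $Q$ for
the disc. Integrating $(z-\lambda)(z-Q)^{-1}$ over its boundary, we get
$\|(Q-\lambda)\Pi\|\le C\gamma h\eps^2$. For $u$ in the range of $\Pi$,
(\ref{final}) with $z=\lambda$ then gives $\|u\|\le C|w_0|+C\gamma\|u\|$. If
$\gamma$ is small, the linear form $u\mapsto w_0$ is thus injective on that
range, and $\Pi$ has rank at most $1$.

By (c), $u_0=\Theta V(ae_k)$ satisfies $\|u_0\|\asymp1$ and
$(Q-\lambda)u_0=\Oh(h^\infty)$. The resolvent bound gives
$\Pi u_0=u_0+\Oh(h^\infty)$. So $\Pi$ has rank $1$, and the corresponding
eigenvalue $z_k$ satisfies
$(z_k-\lambda)\Pi u_0=\Pi(Q-\lambda)u_0=\Oh(h^\infty)$. Finally, $Q$ is similar
to $P_\eps$.
\end{proof}

It remains to check that the cells cover the rectangle. By (\ref{Phat}) and
(\ref{L}), the map $\xi\mapsto L^{-1}(\widehat P(\xi)-\widehat P(0))$ has
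differential $1+\Oh(\tau)$ on the real disc $|\xi|\le\tau$. If $z$ belongs to
(\ref{rect}), then $L^{-1}(z-\widehat P(0))=\Oh(1/C+\eta)$. When $1/C$ and $\eta$
are small compared to the fixed $\tau$, it follows that $z=\widehat P(\xi)$ for
some real $\xi$ with $|\xi|\le\tau/2$. Choose $k$ with $|\xi_j-\xi^k_j|\le h/2$.
Then $z-\widehat P(\xi^k)=hL(y)$ with $|y_j|\le\frac12+\Oh(\tau)$, so
$z\in{\cal C}_k$. The same estimate on the differential shows that the numbers
$\widehat P(\xi^k)$ are at mutual distances $\ge h\eps^2/\Oh(1)$. This completes
the proof of the theorem of Hitrik and Sj\"ostrand.

\begin{theo}\label{main}
Let $P_\eps$ and $F_0$ satisfy the assumptions of section {\rm1}. Put
$\mu=h/\eps^2$, or $\mu=h/\eps$ if the subprincipal symbol of $P_0$ vanishes.
There is a function
\[
\widehat P(\xi,\eps,\mu)=p(\xi_1)+\eps^2r_0(\xi,\eps,\mu),\qquad
r_0=\av{s}(\xi)+\Oh(\eps+\mu),
\]
with $r_0$ holomorphic in $\xi\in{\rm neigh}(0,\C^2)$ and smooth in
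$\eps,\mu\in{\rm neigh}(0,\R)$, which has the following property. For every
$\delta>0$ there are constants $\mu_0,\tau,C>0$ such that, if
$\eps=\Oh(h^\delta)$, $\mu\le\mu_0$ and $h$ is small enough, then $P_\eps$ has
distinct, algebraically simple eigenvalues
\[
z_k=\widehat P\Big(h\Big(k-\frac\alpha4\Big)-\frac S{2\pi},\eps,\mu\Big)
+\Oh(h^\infty),\qquad k\in\Z^2,\quad |\xi^k|\le\tau,
\]
with remainders uniform in $k$. Every point of the spectrum in the rectangle
\[
|\Re z|<\frac1C,\qquad |\Im z-\eps^2F_0|<\frac{\eps^2}C
\]
is one of the $z_k$.
\end{theo}

\noindent{\em Remark.} In \cite[Theorem 3.1]{HiSj2}, the function $\widehat P$ is
written as $p(\xi_1)+\eps^2(r_0+hr_1+\dots)$, with $r_j=\Oh(\eps+\mu)$ for
$j\ge1$. Theorem \ref{main} gives such an expansion with $r_j=0$ for $j\ge1$,
the powers of $h=\mu\eps^\nu$ having been absorbed into $r_0$. The rectangle is
printed there with its center at $0$, which corresponds to the normalization
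$F_0=0$. Finally, $\mu_0$ may be taken independent of $\delta$. Indeed, for
$\eps\le h^{1/4}$ one can use $\delta=1/4$, and otherwise $\mu\le h^{1/2}$ tends
to $0$.

\end{document}
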